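\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\saw}[1]{(\!(#1)\!)}

\begin{document}

\title[Chirally cosmetic surgeries of opposite signs]{The Casson-Walker invariant and chirally cosmetic surgeries along slopes of opposite signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ichihara, Ito and Saito conjectured that chirally cosmetic slopes of opposite signs on a non-trivial knot in $S^3$ are always $r$ and $-r$. We prove this for a class of knots containing all quasi-alternating knots and all positive knots. For arbitrary knots we prove it outside one finite set of pairs of slopes, independent of the knot. As a consequence, the $(2,n)$-torus knots are the only alternating knots of non-zero signature with chirally cosmetic surgeries.
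\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a non-trivial knot in $S^3$, let $\overline K$ be its mirror image, and let $S^3_K(r)$ be the result of $r$-surgery on $K$. The symbol $\cong$ stands for an orientation-preserving homeomorphism. Surgeries along distinct slopes $r,r'$ are \emph{chirally cosmetic} if $S^3_K(r)\cong -S^3_K(r')$. By homology and \cite{gl}, neither slope is then $0$ or $\infty$. Following \cite{iis2}, the pair is of \emph{$0$-type} if $r+r'=0$, of \emph{$(+)$-type} if $rr'>0$, and of \emph{$(-)$-type} if $rr'<0$ and $r+r'\neq0$.

Amphicheiral knots give pairs of $0$-type, and the $(2,n)$-torus knots give pairs of $(+)$-type. Ichihara, Ito and Saito conjectured that there are no other examples. Ren \cite{re} recently disproved this by finding pairs of $0$-type on chiral knots. His examples leave the following part of the conjecture open.

\begin{conjecture}\cite[Conjecture 2 (iii)]{iis2}\label{conj}
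No non-trivial knot in $S^3$ has a chirally cosmetic pair of $(-)$-type.
\end{conjecture}

The rank of $\widehat{HF}$ excludes such pairs when $\nu(K)=\nu(\overline K)=0$, and finite type invariants exclude them for many other knots \cite{iis1,iis2}. The conjecture is also known in the following cases.

\begin{theorem}
Conjecture \ref{conj} holds for L-space knots and alternating odd pretzel knots \cite{va}, genus one alternating knots \cite{iis1}, positive $2$-bridge knots \cite{it3}, special alternating knots with sufficiently many twist regions \cite{it2}, and hyperbolic knots with at most $15$ crossings \cite{fps}.
\end{theorem}

Our purpose is to attack Conjecture \ref{conj} using correction terms and the Casson-Walker invariant. For the knot complement problem, Ito \cite{it1} regards a knot in a surgered manifold as the second component of a link in $S^3$. The first homology gives an equation for the linking number, and the Dedekind sums in the Casson-Walker invariant give a finer constraint. We take a similar view of the core of the second surgery, inside the first.

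Let $V_0(K)\geq0$ be the concordance invariant defined by $d(S^3_K(1))=-2V_0(K)$.

\begin{theorem}\label{thm:main}
Conjecture \ref{conj} holds if $V_0(K)=0$ or $V_0(\overline K)=0$. In particular, it holds for all alternating knots, quasi-alternating knots and positive knots.
\end{theorem}

For a fixed hyperbolic knot, hyperbolic geometry reduces the problem to a finite list of slopes depending on the knot \cite{fps}. We show that a single finite list works for all knots.

\begin{theorem}\label{thm:finite}
Only finitely many pairs of slopes can be chirally cosmetic of $(-)$-type on some non-trivial knot. More precisely, if the absolute values of the slopes are $p/q_1$ and $p/q_2$ in lowest terms, with $q_1>q_2$, then
\[ 2\leq q_2<100,\qquad q_1\leq p+q_2,\qquad p<10^5q_2^5 .\]
\end{theorem}

Thus Conjecture \ref{conj} is true for every knot when one slope is an integer, or when both denominators are at least $100$. We do not prove it in full. What remains is the finite list of Theorem \ref{thm:finite}, for knots with both $V_0(K)>0$ and $V_0(\overline K)>0$.

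For many knots, Theorem \ref{thm:main} removes the last possible type.

\begin{corollary}\label{cor}
Assume that exactly one of $V_0(K)$ and $V_0(\overline K)$ is zero, and that $K$ has no non-trivial L-space surgery. Then $K$ has no chirally cosmetic surgeries. This applies to
\begin{itemize}
\item[(a)] alternating knots of non-zero signature, other than the $(2,n)$-torus knots;
\item[(b)] non-trivial positive knots that are not L-space knots.
\end{itemize}
\end{corollary}

Part (a) contains the theorems of \cite{it2,it3} and the pretzel knot theorem of \cite{va}. It reduces the conjecture on alternating knots \cite[Conjecture 3]{iis2} to pairs of $0$-type on knots of signature zero.

Besides the viewpoint of \cite{it1}, we borrow two ideas. The first is to compare the Casson-Walker invariant with reduced Floer homology, as Ni and Wu \cite{nw} did for purely cosmetic surgeries. The second is to turn an equality of correction terms into a congruence of polynomials modulo $t^p-1$, which is familiar from lens space surgeries \cite{os4,ra2}. Related work includes McCoy's study of non-integer surgeries by changemaker lattices \cite{mc} and Lee's use of the sum of the correction terms for the knot complement problem \cite{le}. We do not use their results.

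\section{Surgery formulae}\label{sec:formula}

Put $\saw{x}=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$, and $\saw{x}=0$ for $x\in\Z$. For integers $a$ and $n>0$, not necessarily coprime, let
\[ S(a,n)=12\sum_{k=0}^{n-1}\saw{\tfrac kn}\,\saw{\tfrac{ak}n}. \]
When $a$ and $n$ are coprime we use the following standard facts \cite{rg}. The value $S(a,n)$ is odd in $a$ and is unchanged by inverting $a$ modulo $n$. It satisfies $|S(a,n)|\leq S(1,n)=(n-1)(n-2)/n$ and, for $a>0$,
\begin{equation}\label{eq:rec}
S(a,n)+S(n,a)=\frac an+\frac na+\frac1{an}-3 .
\end{equation}

\begin{lemma}\label{lem:ded}
For every integer $a$ we have $S(a,n)-S(a+1,n)\leq (n^2-1)/2n$.
\end{lemma}
\begin{proof}
We always have $|\saw x+\saw y-\saw{x+y}|\leq\frac12$. Hence
\[ S(a,n)+S(1,n)-S(a+1,n)\leq 6\sum_{k=0}^{n-1}\bigl|\saw{\tfrac kn}\bigr|\leq\frac{3(n-1)^2}{2n}. \]
Now subtract $S(1,n)$.
\end{proof}

We normalize the Casson-Walker invariant $\lambda$ so that it extends the Casson invariant. Let $C$ be a knot in an integral homology sphere $Z$, and let $a_2(C)$ be the coefficient of $z^2$ in its Conway polynomial. For coprime $p,q>0$ we have \cite{bl,wa}
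\begin{equation}\label{eq:cw}
\lambda(Z_C(p/q))=\lambda(Z)+\frac qp\,a_2(C)-\frac{S(q,p)}{24}.
\end{equation}

Floer homology is taken over $\Z/2\Z$. For a knot $K$ in $S^3$, let $A_s^+$ be the complexes in the surgery formula of \cite{os5}, and let $A_s^{red}$ be the reduced part of $H_*(A^+_s)$. The associated integers $V_s=V_s(K)\geq0$ satisfy $V_s-1\leq V_{s+1}\leq V_s$ and vanish for large $s$. For $0\leq i<p$ put
\[ V(i)=\max\{V_{\lfloor i/q\rfloor},V_{\lceil (p-i)/q\rceil}\}, \]
and define
\[ D(K,p/q)=\sum_{i=0}^{p-1}V(i),\qquad R(K)=\sum_{s\in\Z}\bigl(V_{|s|}+\dim A_s^{red}\bigr). \]
Let $L(p,q)$ be $p/q$-surgery on the unknot. There is an affine identification of the Spin$^c$ structures with $\Z/p\Z$ for which \cite{nw,ga}
\begin{align}
d(S^3_K(p/q),i)&=d(L(p,q),i)-2V(i),\label{eq:d}\\
\dim HF_{red}(S^3_K(p/q))&=qR(K)-D(K,p/q).\label{eq:red}
\end{align}
We also use the identity $\sum_i d(L(p,q),i)=pS(q,p)/12$ from \cite{ra1}.

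\begin{lemma}\label{lem:R}
We have $R(\overline K)=R(K)\geq V_0(K)^2$. If $K$ is non-trivial, then $R(K)>0$.
\end{lemma}
\begin{proof}
Let $C=CFK^\infty(K)$ and $s\geq0$. The projection $A_s^+\to C\{i\geq0\}$ is onto in homology. So the terms of $R(K)$ indexed by $s$ and by $-s$ each equal $\dim H_*(C\{i<0,\,j\geq s\})$.

The corresponding complex for $\overline K$ is dual to $C\{i>0,\,j\leq-s\}$. Exchanging $i$ and $j$ and multiplying by $U^{1-s}$ turns the latter into $C\{i<0,\,j\geq s\}$. Thus $R(\overline K)=R(K)$.

For $s=g(K)-1$ the homology is $\widehat{HFK}(K,g(K))$, which is non-zero \cite{os3}. Finally, $V_s\geq V_0-s$ gives $\sum_{s\in\Z}V_{|s|}\geq V_0^2$.
\end{proof}

Write $H=H_1(Y;\Z)$ multiplicatively. After choosing a base Spin$^c$ structure, we collect the correction terms of $Y$ into an element $F=\sum_{h\in H}d(Y,h)\,h$ of $\Q[H]$. Let $N=\sum_{h\in H}h$ and $[n]_t=1+t+\dots+t^{n-1}$. A polynomial $\Delta\in\Z[t^{\pm1}]$ is \emph{normalized} if $\Delta(t)=\Delta(t^{-1})$ and $\Delta(1)=1$. Its \emph{degree} is its largest exponent.

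\begin{lemma}\label{lem:diff}
Let $Y=S^3_K(p/q)$ with $p\geq2$ and $q>0$. There are a generator $\gamma$ of $H$, an element $h\in H$, and a monic normalized polynomial $\Delta$ of degree $g$ such that, with $\mu=\gamma^q$,
\begin{equation}\label{eq:diff}
(1-\gamma)(1-\mu)F=\tfrac2pN-2h\Delta(\mu).
\end{equation}
Moreover $q(2g-1)<p$ and $2g-1\leq R(K)$. If $V_0(K)=0$, then $\Delta=1$.
\end{lemma}
\begin{proof}
Assume first that $q<p$, and let $\gamma^i$ correspond to the label $i$. The recursion of \cite[Proposition 4.8]{os1} gives
\[ d(L(p,q),i+q)-d(L(p,q),i)=(2i+1-p)/p\qquad(0\leq i<p). \]
Taking one more difference, we see that the first term of \eqref{eq:d} contributes $\frac2pN-2\mu$ to the left side of \eqref{eq:diff}.

Let $b=\min_iV(i)$ and $W_s=\max\{V_{|s|}-b,0\}$. Let $g\geq0$ be the least integer with $W_g=0$. An index $i$ with $V(i)=b$ satisfies $i\geq qg$ and $p-i>q(g-1)$, so $q(2g-1)<p$. Hence the integers $j$ with $W_{\lfloor j/q\rfloor}\neq0$ are distinct modulo $p$, and
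\[ \sum_i(V(i)-b)\gamma^i=[q]_\gamma\sum_sW_s\mu^s .\]
Therefore \eqref{eq:diff} holds with $\Delta(t)=1+(t-2+t^{-1})\sum_sW_st^s$. If $g>0$, then $W_{g-1}=1$ and $V_{|s|}\geq1$ for $|s|<g$. The remaining assertions follow.

If $q>p$, then $V(i)=V_0$ for all $i$. So the correction terms are those of a lens space up to a constant, and we may take $\Delta=1$.
\end{proof}

Since $\Delta$ is symmetric, we may replace $\gamma$ by $\gamma^{-1}$ in \eqref{eq:diff} at the cost of changing $h$.

\section{Constraints for chirally cosmetic surgeries of $(-)$-type}\label{sec:constraint}

Throughout this section, $K$ is a non-trivial knot with a chirally cosmetic pair of $(-)$-type. Since $-S^3_K(r)\cong S^3_{\overline K}(-r)$, we can write
\[ Y=S^3_{K_1}(p/q_1)\cong S^3_{K_2}(p/q_2),\qquad \{K_1,K_2\}=\{K,\overline K\}, \]
with $p>0$ and $q_1>q_2>0$. Put
\[ c=q_1-q_2,\quad R=R(K),\quad D_i=D(K_i,p/q_i),\quad \Lambda(n)=S(q_1,n)-S(q_2,n). \]

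By \eqref{eq:cw} we have $24c\,a_2(K)=p\Lambda(p)$, as in \cite{iis1}. Floer homology determines the sign of this quantity.

\begin{proposition}\label{prop:sign}
We have
\begin{equation}\label{eq:sign}
c\,a_2(K)=\frac{p\Lambda(p)}{24}=D_1-D_2=cR>0 .
\end{equation}
In particular $p\geq3$, $q_2\geq2$ and $c\sqrt R\leq p$.
\end{proposition}
\begin{proof}
Summing \eqref{eq:d} over $i$ gives the second equality. Formula \eqref{eq:red} and Lemma \ref{lem:R} give the third, and also $R>0$. Since $\Lambda(1)=\Lambda(2)=0$ and $S(q_1,p)\leq S(1,p)$, we get $p\geq3$ and $q_2\geq2$. Finally, $cR\leq D_1\leq pV_0(K_1)\leq p\sqrt R$.
\end{proof}

For later use we note that \eqref{eq:rec} gives
\begin{equation}\label{eq:bound}
\Lambda(p)+\frac{pc}{q_1q_2}<\frac cp+S(1,q_1)+S(1,q_2).
\end{equation}

\subsection{The linking number}

Push the core of the second surgery into the exterior of $K_1$. It forms a $2$-component link with $K_1$, whose linking number $\ell$ is defined modulo $p$. Some surgery on this link, with denominators $q_1$ and $q_2$, returns $S^3$. As in \cite[Proposition 3.1]{it1}, the first homology then gives an equation $|mp-q_1q_2\ell^2|=1$. We derive this equation from the correction terms, since they give more.

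Let $\gamma_i,\mu_i,\Delta_i,g_i$ be given by Lemma \ref{lem:diff} for the description of $Y$ by $K_i$.

\begin{proposition}\label{prop:link}
There are integers $1\leq\ell\leq p/2$ and $m\geq1$ such that
\begin{equation}\label{eq:H1}
q_1q_2\ell^2=mp+1 .
\end{equation}
Moreover, after possibly inverting $\gamma_2$, we have $\mu_1=\mu_2^{q_1\ell}$, $\mu_2=\mu_1^{q_2\ell}$ and
\begin{equation}\label{eq:T}
\Delta_1(\mu_1)[\ell]_{\mu_1}=h\,\Delta_2(\mu_2)[\ell]_{\mu_2}\quad\text{for some }h\in H.
\end{equation}
\end{proposition}
\begin{proof}
Write $\gamma_2=\mu_1^\ell$ and $\gamma_1=\mu_2^{\ell'}$ with $0<\ell,\ell'<p$. Inverting $\gamma_2$ if necessary, we have $\ell\leq p/2$. Computing $(1-\gamma_1)(1-\gamma_2)F$ from \eqref{eq:diff} in two ways gives
\[ \tfrac{2\ell}pN-2h_1\Delta_1(\mu_1)[\ell]_{\mu_1}=\tfrac{2\ell'}pN-2h_2\Delta_2(\mu_2)[\ell']_{\mu_2}. \]
Modulo $2\Z[H]$ this says that $\ell=\ell'$, so \eqref{eq:T} holds. The formulae for $\mu_1$ and $\mu_2$ follow from $\mu_i=\gamma_i^{q_i}$, and together they imply \eqref{eq:H1}.
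\end{proof}

The next proposition is the Casson-Walker refinement of \eqref{eq:H1}. It compares the Dedekind sums attached to the two framings of the link. Such terms also appear in the $2$-component formula in \cite{it1}; we work with them directly.

\begin{proposition}\label{prop:CW}
We have
\begin{equation}\label{eq:key}
\Lambda(p)+\Lambda(m)=-c(\ell^2-1)\Bigl(\frac1p+\frac1m\Bigr).
\end{equation}
Consequently $\ell\geq2$, $p\geq5$ and $m>\sqrt2\,\ell$. Moreover, $q_1\ell\not\equiv\pm1$ modulo $p$ and $q_1\ell\not\equiv\pm1$ modulo $m$.
\end{proposition}
\begin{proof}
By \eqref{eq:H1} we have $mp\equiv-1\pmod{q_i}$, so $S(m,q_i)=-S(p,q_i)$. Applying \eqref{eq:rec} twice, we get
\[ S(q_i,p)+S(q_i,m)=\Bigl(\frac1p+\frac1m\Bigr)\Bigl(q_i+\frac{q_1q_2\ell^2}{q_i}\Bigr)-6 .\]
Subtracting the case $i=2$ from the case $i=1$ proves \eqref{eq:key}.

Lemma \ref{lem:ded}, used $c$ times, gives $-\Lambda(m)\leq c(m^2-1)/2m$. Since $\Lambda(p)>0$, equation \eqref{eq:key} forces $m^2-1>2(\ell^2-1)$. Thus $m>\sqrt2\,\ell$.

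If $\ell=1$, then $q_1q_2\equiv1\pmod p$ and $\Lambda(p)=0$. So $\ell\geq2$. Since $\ell\leq p/2$ is coprime to $p$, we get $p\geq5$.

Finally, let $q_1\ell\equiv\pm1\pmod n$ with $n\in\{p,m\}$. Then $q_1\equiv q_2\pmod n$ by \eqref{eq:H1}, so $\Lambda(n)=0$. In both cases $\Lambda(p)\leq0$, which contradicts \eqref{eq:sign}.
\end{proof}

\subsection{A set of lattice points}

An \emph{$\ell$-polynomial of genus $g$} is a polynomial $t^j\Delta(t)[\ell]_t$, where $\Delta$ is normalized of degree $g$. Its span is $\ell+2g-1$, and its middle $\ell-2g$ coefficients are $1$ if $\ell>2g$. The coefficients over each residue class of exponents modulo $\ell$ add up to $1$.

\begin{lemma}\label{lem:int}
Let $E_1,E_2$ be $\ell$-polynomials of genera $f_1,f_2$. Assume that $E_1(t^\beta)\equiv E_2(t)$ modulo $t^n-1$, where $\beta$ is coprime to $n$ and $b=|\beta|\leq n/2$.
\begin{itemize}
\item[(i)] We have $\min\{b,\ell,n-\ell\}\leq2f_1+2f_2+1$.
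\item[(ii)] If $\min\{\ell,n-\ell\}\geq4f_1+4f_2+2$, then $b=1$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We may assume that the minimum exceeds $2f_2$. Regard $E_2$ as a function on $\Z/n\Z$. It is $1$ on an arc $I$ of $\ell-2f_2$ residues, and $0$ on an arc $O$ of $n-\ell-2f_2$ residues. These arcs are separated on each side by $2f_2$ residues. So exactly $2(\min\{b,\ell,n-\ell\}-2f_2)$ residues $y$ have one of $y,y+b$ in $I$ and the other in $O$.

Each such $y$ gives a non-zero term of $(1-t^b)E_2$. The number of non-zero terms of this element is at most that of $(1-t)E_1$, which is at most $2(2f_1+1)$. This proves (i).

(ii) By (i), $b\leq2f_1+2f_2+1\leq|O|$. The middle $\ell-2f_1$ exponents of $E_1$ are sent to a progression of step $b$ that avoids $O$. It cannot jump over $O$, so $b(\ell-2f_1-1)\leq\ell+2f_2-1$. If $b\geq2$, this gives $\ell\leq4f_1+2f_2+1$, contrary to the assumption.
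\end{proof}

Consider the lattice $L=\{(x,y)\in\Z^2\mid y\equiv q_1\ell x\pmod p\}$, of covolume $p$. By \eqref{eq:H1}, the linear forms
\[ k=\frac{q_1\ell x-y}p,\qquad k'=\frac{q_2\ell y-x}p \]
are integral on $L$ and satisfy $k=my-q_1\ell k'$. Each of $(x,k)$ and $(y,k')$ identifies $L$ with $\Z^2$. In the coordinates $(k',k)$, the lattice $L$ has covolume $m$. The \emph{width} of a form on a finite set is its maximum minus its minimum.

\begin{lemma}\label{lem:P}
There is a finite centrally symmetric set $\cP\subset L$, with non-zero integer weights $e$, that has the following properties.
\begin{itemize}
\item[(i)] The forms $x$ and $y$ are injective on $\cP$. The sums $\sum_\cP e\,t^x$ and $\sum_\cP e\,t^y$ are $\ell$-polynomials of genera $g_1$ and $g_2$. So the widths of $x$ and $y$ are $w_i=\ell+2g_i-1<\ell+p/q_i$, for $i=1,2$.
\item[(ii)] The sums $\sum_\cP e\,t^{k'}$ and $\sum_\cP e\,t^{k}$ are $\ell$-polynomials. The widths of $k'$ and $k$ are less than $\ell+(m+2)/q_1$ and $\ell+(m+2)/q_2$, respectively.
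\end{itemize}
In particular $|\cP|\geq\ell$.
\end{lemma}
\begin{proof}
By \eqref{eq:T} we can choose $E_i=t^{j_i}\Delta_i(t)[\ell]_t$ with $E_1(t^{q_1\ell})\equiv E_2(t)$ modulo $t^p-1$. Both spans are less than $p$, since $q_i\geq2$ and $\ell\leq p/2$. So the congruence matches the terms of $E_1$ bijectively with those of $E_2$. Let $\cP$ be the set of matched pairs of exponents, weighted by the common coefficient. This gives (i).

Let $x\mapsto x_0-x$ and $y\mapsto y_0-y$ be the symmetries of $E_1$ and $E_2$. Modulo $t^p-1$, the polynomial $E_2$ is also invariant under $y\mapsto q_1\ell x_0-y$. Hence it is invariant under translation by $y_0-q_1\ell x_0$. The order of this translation divides both $p$ and $E_2(1)=\ell$, so it is $1$. Thus $\cP$ and its weights are symmetric about $\frac12(x_0,y_0)$.

Let $\zeta\neq1$ be an $\ell$-th root of unity. Since $pk\equiv-y\pmod\ell$, we have $\sum e\,\zeta^{pk}=E_2(\zeta^{-1})=0$. As $p$ is coprime to $\ell$, the polynomial $[\ell]_t$ divides $\sum e\,t^k$. The quotient is palindromic and takes the value $1$ at $t=1$. So it has even span, and it is normalized up to a power of $t$.

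Using $q_1w_1\leq q_1\ell+p-1$, we bound the width of $k$ by
\[ \frac{q_1\ell w_1+w_2}p\leq\ell+\frac{q_1\ell^2+w_2-\ell}p<\ell+\frac{m+1/p}{q_2}+\frac1{q_2}. \]
The argument for $k'$ is the same, with the indices exchanged.
\end{proof}

\begin{proposition}\label{prop:line}
If $q_2\geq100$, then $\cP$ lies on a line.
\end{proposition}
\begin{proof}
Let $n=\min\{p,m\}$. Put $(\xi_1,\xi_2)=(x,y)$ if $n=p$, and $(\xi_1,\xi_2)=(k',k)$ otherwise. In these coordinates $L$ has covolume $n$ and $\xi_2\equiv\pm q_1\ell\,\xi_1\pmod n$. The width of $\xi_i$ on $\cP$ is less than $\ell+(n+2)/q_i$. Let $f_i$ be the genus of $\sum e\,t^{\xi_i}$, and put $\rho=(n+2)/100$. Then $2f_i-1<\rho$.

By Proposition \ref{prop:CW} we have $2\leq\ell\leq n/\sqrt2$ and $q_1\ell\not\equiv\pm1\pmod n$. In particular $n>3$, so $n-\ell\geq2$. Lemma \ref{lem:int} (ii) now shows that
\begin{equation}\label{eq:small}
\min\{\ell,n-\ell\}<4f_1+4f_2+2 .
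\end{equation}
Hence some $f_i$ is positive. It follows that $\rho>1$, $n>98$ and $n>97\rho$. The right side of \eqref{eq:small} is less than $10\rho$, while $n-\ell>0.29n>10\rho$. So $\ell<10\rho$.

On the other hand, $n^2\leq mp<q_1^2\ell^2$, so the width of $\xi_1$ is less than $2.03\,\ell$. Suppose that $\cP$ is not on a line. Then $|\cP|\geq4$ by symmetry. By Pick's theorem, the convex hull of $\cP$ has area at least $n(|\cP|-2)/2\geq n\ell/4$. Therefore $2.03\,\ell(\ell+\rho)>n\ell/4$. This gives $\ell+\rho>n/8.12>11\rho$, a contradiction.
\end{proof}

\subsection{Seifert data}

A \emph{Seifert datum} consists of a sign $\varepsilon$ and positive integers $\alpha_1,\alpha_2,n_1,n_2$ with the following properties. For each $i$ the integers $\ell,\alpha_i,n_i$ are pairwise coprime, and
\begin{gather}
q_1\ell\alpha_1=n_1p+\varepsilon\alpha_2,\qquad q_2\ell\alpha_2=n_2p+\varepsilon\alpha_1,\label{eq:sd}\\
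\alpha_i<p/2,\qquad \omega_i:=\ell\alpha_i-\ell-\alpha_i\leq2g_i-1 .\label{eq:sd2}
\end{gather}
In particular $q_i\omega_i<p$ and $\omega_i\leq R$.

Let $Z_i$ be the Brieskorn sphere $\Sigma(\ell,\alpha_i,n_i)$, oriented so that its fibers link positively. It is $S^3$ if $\alpha_i=1$ or $n_i=1$, and $\lambda(\Sigma(2,3,5))=-1$. Put
\[ v_i=\frac{(\ell^2-1)(\alpha_i^2-1)}{24},\qquad G_i=\lambda(Z_i)+\frac{q_iv_i}p .\]

\begin{proposition}\label{prop:seif}
For every Seifert datum we have $\Lambda(p)/24=G_1-G_2$.
\end{proposition}
\begin{proof}
We use the standard description of Seifert homology spheres \cite{en}. Let $C_1$ and $C_2$ be the fibers of $Z_1$ of multiplicities $n_1$ and $\alpha_1$. Their linking number is $\ell$. The knot $C_1$ has the Alexander polynomial of the $(\ell,\alpha_1)$-torus knot, so $a_2(C_1)=v_1$. A regular fiber has slope $\ell\alpha_1/n_1$ on the boundary of its exterior.

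Let $M$ be $p/q_1$-surgery on $C_1$. By \eqref{eq:sd}, it is Seifert fibered with multiplicities $\ell,\alpha_1,\alpha_2$. The exterior $X$ of $C_2$ in $M$ fibers over the disk with coprime multiplicities $\ell,\alpha_2$. Thus $H_1(X)=\Z$.

For $p/q$-surgery on a knot in a homology sphere, the meridian and the core have self-linking $q/p$ and $q^{-1}/p$, up to a common universal sign. The class of $C_2$ in $M$ is $\ell$ times the meridian of $C_1$, and $\ell^2q_1\equiv q_2^{-1}\pmod p$. So we can choose a meridian on $\partial X$, with a homology sphere filling $Z$, for which $M$ is the filling of slope $p/q_2$.

The regular fiber then has slope $\ell\alpha_2/n$ for some $n\in\Z$, and $|np-q_2\ell\alpha_2|=\alpha_1$. Since $2\alpha_1<p$, comparison with \eqref{eq:sd} gives $n=n_2$. Hence $Z\cong Z_2$, and the core of this filling has $a_2=v_2$. Now apply \eqref{eq:cw} to the two descriptions of $M$.
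\end{proof}

\begin{proposition}\label{prop:none}
There is no Seifert datum with $q_2\geq100$, and none with $\alpha_2=1$ and $q_1\geq6$.
\end{proposition}
\begin{proof}
Suppose that there is one. We first show that each $Z_i$ is $S^3$ or $\Sigma(2,3,5)$. Otherwise $\alpha_i,n_i\geq2$ and $1/\ell+1/\alpha_i+1/n_i\leq41/42$. Let $j$ be the other index. From $n_iq_i\omega_i<n_ip\leq q_i\ell\alpha_i+\alpha_j$ we get
\[ \alpha_j>q_i(n_i\omega_i-\ell\alpha_i)\geq q_i\ell\alpha_i/21 .\]
If $\alpha_2=1$ and $q_1\geq6$, then $i=1$, and the right side exceeds $1=\alpha_j$. If $q_2\geq100$, then \eqref{eq:sd2} gives $\alpha_j<2+p/100$, and $2p\leq q_i\ell\alpha_i+\alpha_j<22\alpha_j$. So $p<25$, which contradicts $p>q_i\omega_i\geq100$.

By \eqref{eq:sign} and Proposition \ref{prop:seif} we have $cR=p(G_1-G_2)>0$. From \eqref{eq:sd} we also have
\begin{equation}\label{eq:v}
q_1v_1-q_2v_2=\frac{\ell^2-1}{24}\Bigl(\frac{p(\alpha_1n_1-\alpha_2n_2)}\ell-c\Bigr).
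\end{equation}
If $Z_i=\Sigma(2,3,5)$, then $(\omega_i,v_i)$ is $(1,1)$, $(3,3)$ or $(7,8)$, according as $\{\ell,\alpha_i\}$ is $\{2,3\}$, $\{2,5\}$ or $\{3,5\}$.

\smallskip
\emph{Case 1: $Z_1=Z_2=\Sigma(2,3,5)$.} Then $\alpha_1n_1=\alpha_2n_2$, and \eqref{eq:v} gives $G_1<G_2$.

\smallskip
\emph{Case 2: $Z_1=Z_2=S^3$.} Since $G_1>G_2\geq0$, we have $\alpha_1\geq2$ and so $n_1=1$. If $n_2\geq2$, then $\alpha_2=1$ and $q_2\ell>3p/2>p+1\geq q_1\ell\alpha_1$, which contradicts $q_1>q_2$. So $n_2=1$, and \eqref{eq:sd} gives
\[ c\,\ell\alpha_1\alpha_2=(\alpha_2-\alpha_1)\bigl(p+\varepsilon(\alpha_1+\alpha_2)\bigr). \]
Thus $\alpha_2>\alpha_1$, and \eqref{eq:v} gives $G_1<G_2$.

\smallskip
\emph{Case 3: $Z_1=\Sigma(2,3,5)$ and $Z_2=S^3$.} Here $q_1v_1/p-1>G_2\geq0$ and $q_1\omega_1<p$. Hence $\{\ell,\alpha_1\}=\{3,5\}$, $p>7q_1\geq42$ and $G_1<1/7$. If $\alpha_2=1$, then $p-5\leq q_2\ell<5p/7$, which is impossible. Otherwise $n_2=1$, and
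\[ G_2=\Bigl(\ell-\frac1\ell\Bigr)\Bigl(\alpha_2-\frac1{\alpha_2}\Bigr)\frac{q_2\ell\alpha_2}{24p}\geq\frac{p-5}{6p}>\frac17 .\]

\smallskip
\emph{Case 4: $Z_1=S^3$ and $Z_2=\Sigma(2,3,5)$.} Here $\alpha_2\neq1$, so $q_2\geq100$. From $c\,\omega_2\leq cR=p+q_1v_1-q_2v_2$ we get
\begin{equation}\label{eq:4}
q_1(\omega_2-v_1)+q_2(v_2-\omega_2)\leq p .
\end{equation}
Put $r_i=p/q_i$. Then $r_1<r_2$, $|n_1r_1-\ell\alpha_1|\leq0.05$ and $|n_2r_2-\ell\alpha_2|\leq\alpha_1/100$.

Assume that $\alpha_1=1$. Then $\omega_2\leq r_1<r_2$ by \eqref{eq:4}. So $\ell/n_1$ is within $0.06$ of the interval $[1,\frac65]$, $[3,\frac{10}3]$ or $[7,\frac{15}2]$, according as $\{\ell,\alpha_2\}$ is $\{2,3\}$, $\{2,5\}$ or $\{3,5\}$. No $n_1$ coprime to $\ell$ has this property.

Assume that $\alpha_1\geq2$, so that $n_1=1$. Then $\ell\alpha_1-0.05<r_2\leq\frac{15}2+\frac{\alpha_1}{200}$, which forces $\ell\alpha_1=6$ and $v_1=1$. Now $r_2>5.95$ forces $(\omega_2,v_2)=(7,8)$. So \eqref{eq:4} reads $6q_1+q_2\leq p$, whereas $p\leq6q_1+5$ by \eqref{eq:sd}.

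\smallskip
Every case gives a contradiction.
\end{proof}

\section{Applications}

We now deduce the results of the introduction, keeping the notation of Section \ref{sec:constraint}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $K$ has a pair of $(-)$-type. By \eqref{eq:sign} we have $D_1>0$, so $V_0(K_1)>0$. The assumption then gives $V_0(K_2)=0$. Thus $D_2=0$, $\Delta_2=1$ and
\[ p\Lambda(p)=24D_1\geq24\min\{p,q_1\}. \]

We claim that $q_1\geq6$ and $p\geq11$. If $q_1>p$, then $24\leq\Lambda(p)<2p$, and the claim follows. So let $q_1<p$. By \eqref{eq:bound},
\[ 2\sqrt{23/q_2}\leq\frac{23q_1}p+\frac p{q_1q_2}<S(1,q_1)+S(1,q_2). \]
For $q_1\leq5$ the left side exceeds $4.7$, and the right side is at most $\frac{12}5+\frac32=3.9$. Hence $q_1\geq6$. Next, $24q_1\leq p\Lambda(p)\leq2(p-1)(p-2)$. This shows that $p\geq11$, unless $(p,q_1)=(10,6)$, which is not a coprime pair. The claim is proved.

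Write $g=g_1$, and define $1\leq\alpha<p/2$ and $\varepsilon=\pm1$ by $q_2\ell\equiv\varepsilon\alpha\pmod p$. With $t=\mu_1$, equation \eqref{eq:T} reads
\begin{equation}\label{eq:lens}
\Delta_1(t)[\ell]_t\equiv t^j[\ell]_{t^\alpha}\pmod{t^p-1}
\end{equation}
for some $j$. Lemma \ref{lem:int} (i), with $f_1=0$ and $f_2=g$, gives $\min\{\alpha,\ell\}\leq2g+1$. We also have $p\geq\max\{11,\,6(2g-1)+1\}>8g+2$. Therefore
\[ d:=2g+\ell+\alpha\leq4g+1+p/2<p .\]

The polynomial $Q=t^g(1-t^\ell)(1-t^\alpha)\Delta_1(t)$ has degree $d$, and its first and last coefficients are $1$. By \eqref{eq:lens}, it is congruent to $t^{j+g}(1-t)(1-t^{\ell\alpha})$ modulo $t^p-1$. Since $d<p$, the absolute values of its coefficients add up to at most $4$. As $Q(1)=Q'(1)=0$, it follows that
\[ Q=1-t^a-t^{d-a}+t^d\qquad\text{for some }0<a\leq d/2 .\]
In $(1-t)(1-t^{\ell\alpha})$, each positive term is cyclically adjacent to a negative one. Since $d-a\leq p-2$, this forces $a=1$. Then $Q''(1)=2\ell\alpha$ gives $d-1=\ell\alpha$, that is, $\ell\alpha-\ell-\alpha=2g-1$. Moreover $\ell$ and $\alpha$ are coprime, because $(1-t^\ell)(1-t^\alpha)$ divides $(1-t)(1-t^{\ell\alpha})$.

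By \eqref{eq:H1} we have $q_1\ell\alpha\equiv\varepsilon\pmod p$. Put $\alpha_1=\alpha$ and $\alpha_2=1$, and define integers $n_1,n_2\geq0$ by \eqref{eq:sd}. These equations show that $n_1$ is coprime to $\ell\alpha$ and that $n_2$ is coprime to $\ell$. In particular both are positive. So we have a Seifert datum with $\alpha_2=1$ and $q_1\geq6$, which contradicts Proposition \ref{prop:none}.

It remains to check the listed classes. If $K$ is quasi-alternating, then $V_0(K)>0$ exactly when its signature is negative \cite{hw}. This covers alternating knots as well. If $K$ is positive, then $\overline K$ can be unknotted by changing negative crossings, so $V_0(\overline K)=0$ by \cite{bcg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Proposition \ref{prop:sign} gives $q_2\geq2$ and $c\leq p$.

Suppose that $q_2\geq100$. By Proposition \ref{prop:line}, the set $\cP$ lies on a line. Let $(\alpha_1,\varepsilon\alpha_2)$ be a primitive vector of $L$ along this line. We may take $\alpha_1,\alpha_2>0$, since $x$ and $y$ are injective on $\cP$. Let $n_1$ and $\varepsilon n_2$ be the values of $k$ and $k'$ on this vector. Then \eqref{eq:sd} holds.

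Since $|\cP|\geq\ell$, we have $(\ell-1)\alpha_i\leq w_i$. This gives $\omega_i\leq2g_i-1$ and $\alpha_i<2+p/100<p/2$. Both $x$ and $y$ take every value modulo $\ell$ on $\cP$, so each $\alpha_i$ is coprime to $\ell$. By \eqref{eq:sd}, each $n_i$ is then coprime to $\ell$ and positive. Primitivity shows that $\alpha_i$ and $n_i$ are coprime. We have obtained a Seifert datum, contrary to Proposition \ref{prop:none}. Hence $q_2<100$.

Finally we bound $p$. Since $c\leq p$, inequality \eqref{eq:bound} gives $pc<q_1q_2(q_1+q_2)$. If $q_1\leq2q_2$, then $p<6q_2^3$. Otherwise $c>q_1/2$, so $p<3q_1q_2<6cq_2$. Proposition \ref{prop:sign} then gives $R<36q_2^2$.

Recall that $2g_i-1\leq R$ and $q_1\ell\not\equiv\pm1\pmod p$. Lemma \ref{lem:int} (ii), with $n=p$, yields $\ell\leq8R+1$. Hence $w_i\leq9R+1$. Choose two points of $\cP$ whose difference $(a,b)$ has $a\not\equiv0\pmod\ell$. Then $q_2\ell b-a$ is a non-zero multiple of $p$. Therefore
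\[ p\leq(q_2\ell+1)(9R+1)\leq72q_2(R+1)^2<10^5q_2^5 .\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Theorem \ref{thm:main} excludes pairs of $(-)$-type. A pair of $(+)$-type would give an L-space surgery, by \cite[Theorem 9.8]{os5}. For a pair $\pm p/q$ of $0$-type, summing \eqref{eq:d} gives $D(K,p/q)=D(\overline K,p/q)$. This is impossible, because $D(K,p/q)$ vanishes exactly when $V_0(K)$ does.

For (a), exactly one of $V_0(K)$ and $V_0(\overline K)$ vanishes by \cite{hw}. The only non-trivial alternating knots with L-space surgeries are the $(2,n)$-torus knots \cite[Theorem 1.5]{os4}.

For (b), we have seen that $V_0(\overline K)=0$. A non-trivial positive knot has $\tau(K)>0$, so $V_0(K)>0$ by \cite{hw}. The inequality $\tau(K)>0$ also shows that $\overline K$ is not an L-space knot \cite{os4}. Hence $K$ has no non-trivial L-space surgery.
\end{proof}

\end{document}
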